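\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Low regularity well-posedness of KP-I equations in three dimensions:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local well-posedness theorem of Herr, Sanwal and
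Schippa for three-dimensional KP-I equations. It reaches their regularity
threshold for all their dispersion parameters and on all their domains except
$\T^3$. It uses weighted $L^2$ norms, the Cauchy--Schwarz inequality and the
measure of an annulus. We do not prove the case of $\T^3$. We show that this
case would imply a uniform bound for the number of lattice points near short
circular arcs.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D=\K_1\times\K_2\times\K_3$, where each $\K_i$ is $\R$ or
$\T=\R/2\pi\Z$, and let $2\le\alpha<4$. We study real solutions of
\begin{equation}\label{KP}\tag{KP-I}
\cL u:=\partial_tu-\partial_xD_x^\alpha u-\partial_x^{-1}\Delta_yu
=\partial_x(u^2),\qquad u(0)=\phi,
\end{equation}
with $x\in\K_1$ and $y\in\K_2\times\K_3$. If $\K_1=\T$, solutions have mean
zero in $x$. For $\alpha=2$ this is the three-dimensional version of the model
of Kadomtsev and Petviashvili \cite{KP}. The data belong to the space $E^s$ with
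norm
\[
\|\phi\|_{E^s}=\|\jb{\xi}^sp\,\hat\phi\|_{L^2_{\xi,\eta}},\qquad
p=1+|\eta|/|\xi|.
\]
Our main result is the following. The auxiliary space $X^s$ is defined in
Section~\ref{s:spaces}.

\begin{theorem}\label{t:main}
Let $s>3-\frac\alpha2$ and suppose that
\begin{enumerate}
\item[(i)] $\alpha=2$ and $\D\ne\T^3$, or
\item[(ii)] $2<\alpha<4$ and $\D=\K_1\times\R^2$.
\end{enumerate}
For every $R>0$ there is $T>0$ such that \eqref{KP} has a unique solution
$u\in C([-T,T];E^s)\cap X^s([-T,T])$ whenever $\|\phi\|_{E^s}\le R$. The map
$\phi\mapsto u$ is continuous from this ball to $C([-T,T];E^s)$.
\end{theorem}

The statement is due to Herr, Sanwal and Schippa \cite[Theorem~1.1]{HSS}, whose
uniqueness class involves a different auxiliary space. \emph{Their theorem also
includes $\alpha=2$, $\D=\T^3$, and we do not prove that case.} Our second
result shows what it involves. Let $J(R)$ be the largest number of points of
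$\Z^2$ within distance $1/R$ of an arc of length $R^{1/2}$ on a circle of radius
$R\ge1$, with any centre.

\begin{theorem}\label{t:torus}
Let $\alpha=2$, $\D=\T^3$ and $s>2$. If $J$ is unbounded, there are
trigonometric polynomials $\phi_n\to0$ in $E^s$ and times $t_n\to0$ such that
the solutions $u_n\in C([0,t_n];E^s)$ with data $\phi_n$ satisfy
$\|u_n(t_n)\|_{E^s}\to\infty$. Hence local well-posedness in $E^s(\T^3)$ implies
that $J$ is bounded.
\end{theorem}

We do not know whether $J$ is bounded, so we do not claim that the torus case is
false. Even for points lying exactly on circles centred at the origin,
boundedness was long open, see \cite{CG,BR}. A proof of that special case, based
on a radical inequality, has just appeared in the preprint \cite{Arcs}.

\medskip

In two dimensions Picard iteration fails \cite{MST}. Ionescu, Kenig and Tataru
\cite{IKT} combined energy estimates with Bourgain spaces on time intervals whose
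length depends on the frequency. Their argument has been simplified by Guo and
Molinet \cite{GM} and developed further in \cite{KSS,BoRa}. To our knowledge,
\cite{HSS} is the only previous treatment of the three-dimensional theorem. It
adapts \cite{IKT} and uses Strichartz estimates, rescaled tori, an anisotropic
Leibniz rule and a separate theory at high regularity. None of these tools is
needed below, and we quote no dispersive estimate.

We keep from \cite{IKT,HSS} the combination of a linear, a bilinear and an energy
estimate, and the use of transversality in $y$. The main change is to put the
time scale into the modulation weight and to let it depend on $\eta$ as well as
$\xi$. Waves of large transverse speed $|\eta/\xi|$ have the time scale
$\jb\xi^{\alpha/2-2}$ of \cite{HSS}, while slow waves have time scale one. All
nonlinear estimates then follow from the Cauchy--Schwarz inequality, as in
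Kenig--Ponce--Vega \cite{KPV}. For $s'\in\{0,s\}$ and an interval $I$ of length
at most $2T$, they take the form
\[
\left.\begin{aligned}
\|v\|_{X^{s'}(I)}&\lesssim\|v\|_{L^\infty_IE^{s'}}+\|\partial_x(uv)\|_{\cN^{s'}},\\
\|\partial_x(uv)\|_{\cN^{s'}}&\lesssim T^{1/4}\|u\|_{X^s(I)}\|v\|_{X^{s'}(I)},\\
\|v\|_{L^\infty_IE^{s'}}^2&\lesssim\|v(0)\|_{E^{s'}}^2
+T^{1/4}\|u\|_{X^s(I)}\|v\|_{X^{s'}(I)}^2 .
\end{aligned}\right\}
\]
Here either $s'=s$ and $v=u$ is an approximate solution, or $s'=0$ and $v,u$ are
the difference and the sum of two solutions. Energy estimates with sharp time
cutoffs in Bourgain spaces are in the spirit of Molinet--Vento \cite{MV}. Extra
modulation weights and the treatment of nonresonant interactions go back to
Bourgain \cite{B1,B2}. A small parameter in the time scale also appears in
\cite{GM,BoRa}. Continuity is obtained from slowly growing frequency weights, as
in Koch--Tzvetkov \cite{KT}.

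The long time scale for slow waves also deals with a step of \cite{HSS} that we
could not justify. The energy of $w=\partial_x^{-1}\nabla_yu$ produces the
integrals $\int\partial_xu_K\,w_N\cdot w_N$ and
$\int u_N\,\partial_xw_K\cdot w_N$, where $K\ll N$ are $x$-frequencies.
Transversality costs half a derivative in $y$. In the first integral the weight
$p$ of $u_K$ pays for it. In the second that weight has been used up, and moving
the cost to $u_N$ loses $N^{1/2}$. In Section~5.2 of the arXiv version of
\cite{HSS} the two integrals are treated alike. The second one is the source of
Theorem~\ref{t:torus}.

\subsection*{Outline}
Section~\ref{s:spaces} sets up the spaces and the linear theory.
Section~\ref{s:res} contains the counting lemma, the only place where $\T^3$ is
excluded. The bilinear and energy estimates follow in Sections~\ref{s:bil} and
\ref{s:energy}, and Theorem~\ref{t:main} in Section~\ref{s:proof}.
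Appendix~\ref{s:torus} proves Theorem~\ref{t:torus}.

\section{Notation and function spaces}\label{s:spaces}

\subsection{Fourier transform}
We write $\zeta=(\xi,\eta)$ and $|\zeta|=|\xi|+|\eta|=|\xi|p(\zeta)$. Integrals
over discrete frequencies are sums, with $\xi=0$ omitted. A hat denotes the
spatial or the space-time Fourier transform, according to the variables, and we
identify symbols with multipliers. Put
\[
\omega(\zeta)=|\xi|^\alpha\xi+|\eta|^2/\xi,\qquad \sigma=\tau-\omega(\zeta).
\]
The equation $\cL u=F$ means $\partial_t\hat u-i\omega\hat u=\hat F$ for almost
every $\zeta$. We fix
\[
\beta=2-\tfrac\alpha2\in(0,1],\qquad\delta=s-1-\beta>0,\qquad
\eps=\tfrac14\min(\delta,1).
\]
Implicit constants depend only on $\alpha$ and $s$. The letters $K,P,L$ denote
dyadic numbers $\ge1$.

\subsection{Function spaces}
The inverse time scale at frequency $\zeta$ is
\[
\Lambda=A(\jb\xi,p),\qquad A(n,P)=\min\{1+P^2n^{-\beta},\,n^\beta\}.
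\]
Splitting the sums at $P=n^\beta$ gives
\begin{equation}\label{e:sumP}
\sum_PP^{-1}A(n,P)\lesssim1,\qquad\sum_PP^{\eps-1}A(n,P)\lesssim n^\eps .
\end{equation}
For a parameter $0<T\le1$, and with $[z]=z+1/z$, define
\[
\lambda=\frac\Lambda T+|\sigma|,\qquad
\theta=\min\Big\{\frac{T\lambda}\Lambda,\Big[\frac\lambda{\jb\xi^\alpha}\Big]\Big\},
\qquad W^\pm=\frac\lambda\Lambda\,\theta^{\pm\eps},\qquad
\|u\|_\pm^2=\int W^\pm|\hat u|^2\,d\zeta\,d\tau .
\]
We have $1\le\theta\le T\lambda$ and $W^+\ge W^-\ge1/T$. The factor $\theta$
makes $1/W^+$ integrable in $\sigma$. It gives no gain at
$\lambda\sim\jb\xi^\alpha$, where nonresonant interactions leave no room if
$\alpha=2$.

Suppose that $\jb\xi\sim n$ and $\Lambda\lesssim A$. On the shell
$A/T+|\sigma|\sim L$,
\begin{equation}\label{e:shell}
\frac\Lambda\lambda\lesssim\frac AL,\qquad\theta\lesssim TL,\qquad
\theta^{-\eps}\lesssim\gamma_L:=\Big(\frac{TL}A\Big)^{-\eps}
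+\Big[\frac L{n^\alpha}\Big]^{-\eps},\qquad\text{where }
\sum_{L\gtrsim A/T}\gamma_L\lesssim1 .
\end{equation}
Indeed, the third bound is trivial if $L\sim A/T$, and otherwise $\lambda\sim L$.
Taking $A=\Lambda$ we find
\begin{equation}\label{e:int}
\int\frac{d\sigma}{W^+}\lesssim\Lambda .
\end{equation}

An even, positive, locally Lipschitz function $m(\xi)$ is called \emph{admissible}
if $0\le\xi m'\le(s+1)m$. Set
\[
\|\phi\|_{E^m}=\|mp\,\hat\phi\|_{L^2},\qquad\|u\|_{X^m}=\|mp\,u\|_+,\qquad
\|F\|_{\cN^m}=\|mp\,\lambda^{-1}F\|_+ .
\]
The superscripts $s$ and $0$ stand for $m=\jb\xi^s$ and $m=1$. As sets, these
spaces do not depend on $T$. By \eqref{e:int}, the part of $u\in X^m$ with
$|\xi|\le n$ belongs to $C(\R;E^m)$.

For a compact interval $I$, let $X^m(I)$ be the space of restrictions to $I$, with
the quotient norm. The extension of least norm is determined separately for each
$\zeta$, so it does not depend on $m$. We always use this extension.

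\subsection{Linear estimates}
Both lemmas concern a fixed frequency $\zeta$. Put
$f(t)=e^{-it\omega}\hat u(t,\zeta)$ and
$G(f)^2=\int W^+|\hat f(\sigma)|^2d\sigma$. By \eqref{e:int},
$\|f\|_{L^\infty}^2\lesssim\Lambda G(f)^2$.

\begin{lemma}\label{l:cut}
For every interval $I$ we have $\|1_Iu\|_-\lesssim\|u\|_+$.
\end{lemma}

\begin{proof}
Since $W^+\ge1/T+|\sigma|/\Lambda$, Plancherel's theorem gives
\[
\|f\|_{L^2}^2\lesssim TG(f)^2,\qquad
\|f(\cdot+h)-f\|_{L^2}^2\lesssim|h|\Lambda G(f)^2 .
\]
By the $L^\infty$ bound, $g=1_If$ satisfies these estimates with the same right
sides. Taking $h=c/L$ with $c$ small, we get
$\int_{\lambda\sim L}|\hat g|^2d\sigma\lesssim\Lambda L^{-1}G(f)^2$. On this shell
$W^-\lesssim\gamma_LL/\Lambda$. Now sum in $L$ and integrate in $\zeta$.
\end{proof}

\begin{lemma}\label{l:lin}
Let $|I|\le2T$, $u\in C(I;E^m)$ and $F\in\cN^m$. If $\cL u=F$ on $I$, then
\[
\|u\|_{X^m(I)}\lesssim\|u\|_{L^\infty_IE^m}+\|F\|_{\cN^m}.
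\]
\end{lemma}

\begin{proof}
Let $0$ be the left endpoint of $I$, and put $a=\Lambda/T$ and
$\varphi=e^{-it\omega}\hat F(t,\zeta)$. Solve $z'+az=a1_If+\varphi$ on $\R$ by
dividing by $a+i\sigma$ on the Fourier side. Since $f'=\varphi$ on $I$, the
function
\[
\tilde f=z+(f(0)-z(0))e^{-a|t|}
\]
agrees with $f$ there. From $|a+i\sigma|\sim\lambda$ and
$W^+\le T^{-1}(\lambda/a)^{1+\eps}$ we obtain
\[
G(z)^2\lesssim T^{-1}\|f\|_{L^2(I)}^2+G(\lambda^{-1}\varphi)^2,\qquad
G(e^{-a|t|})^2\lesssim\Lambda^{-1}.
\]
As $|z(0)|^2\lesssim\Lambda G(z)^2$, it follows that
$G(\tilde f)^2\lesssim G(z)^2+|f(0)|^2$. Multiply by $m^2p^2$ and integrate in
$\zeta$.
\end{proof}

\section{Resonance and counting estimates}\label{s:res}

We consider triples $(\zeta_j,\tau_j)$ in the set
\[
\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0,\ \tau_1+\tau_2+\tau_3=0,\
|\xi_1|\le\min(|\xi_2|,|\xi_3|)\}.
\]
A subscript $j$ on a symbol means evaluation at $(\zeta_j,\tau_j)$. On $\Gamma$
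we have $|\xi_2|\sim|\xi_3|$. We write $N=\jb{\xi_3}$ and define $K$ by
$K\le\jb{\xi_1}<2K$. The resonance function
$\Omega=\omega_1+\omega_2+\omega_3=-(\sigma_1+\sigma_2+\sigma_3)$ equals
\begin{equation}\label{e:res}
\Omega=\Omega_0-\frac{\xi_1\xi_2}{\xi_3}
\Big|\frac{\eta_1}{\xi_1}-\frac{\eta_2}{\xi_2}\Big|^2
=\Omega_0-\frac{\xi_3}{\xi_1\xi_2}\Big|\eta_1-\frac{\xi_1}{\xi_3}\eta_3\Big|^2,
\end{equation}
where $\Omega_0=\sum_j|\xi_j|^\alpha\xi_j$ satisfies
$|\Omega_0|\sim|\xi_1||\xi_3|^\alpha$.

For the rest of this section we fix $(\zeta_3,\tau_3)$. Let $\cR$ be a set of
frequencies $\zeta_1$ for which the triple lies in $\Gamma$, the value of $K$ is
given, and $\eta_1$ lies in a square $Q$ of side $M\ge1$. For $\ell\ge1$ let
$c(\ell)$ be the measure of
\[
\{\zeta_1\in\cR:\ |\Omega+\sigma_3|\le\ell,\ \Lambda_2\le\ell\}.
\]
Consider the part of $\cR\times\R$ where $|\sigma_1|\lesssim L_1$ and
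$\Lambda_2+|\sigma_2|\lesssim L_2$. Its measure is
\begin{equation}\label{e:meas}
\lesssim\min(L_1,L_2)\,c(\ell)\sim L_1L_2\,\frac{c(\ell)}\ell,\qquad
\ell=C\max(L_1,L_2).
\end{equation}

\begin{lemma}\label{l:count}
Let $\alpha$ and $\D$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item[(a)] $c(\ell)\lesssim KM^2$ and $c(\ell)\lesssim K^{3/2}M\ell^{1/2}$.
\item[(b)] If $\K_1=\R$, $K\ll N$, and $p_2\ll N$ on $\cR$, then
$c(\ell)\lesssim\ell\int_Q(N^2+|\eta_1|^2/K^2)^{-1}d\eta_1$.
\item[(c)] If $\ell\ge N^\beta$, or if $\ell\ge K^\beta$ and $M\gtrsim N$, then
\[
c(\ell)\lesssim KM\ell N^{-\alpha/2}
+M\ell^{1/2}\min(K,|\sigma_3|N^{-\alpha})^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi_1$ and put $k=|\xi_1|$. By \eqref{e:res}, $\eta_1$ lies in an annulus
$\big||\eta_1-\eta_*|^2-r\big|\le h$ with $h\sim k\ell$ and
$|r|\sim k|\Omega_0+\sigma_3|$. Its width is
\[
d\lesssim\min(h^{1/2},h|r|^{-1/2}).
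\]
Split the annulus according to which coordinate of $\eta_1-\eta_*$ is larger in
modulus. The sections in that coordinate direction consist of at most two
intervals of length $O(d)$. So the part of the annulus in $Q$ has area $O(Md)$,
and has measure $O(M(1+d))$ if one or both coordinates are discrete. This gives
the second bound in (a). The first is trivial.

(b) Fix $\eta_1$ instead. On both intervals $0<\pm\xi_1\le2K$,
\[
-\partial_{\xi_1}\Omega=(\alpha+1)(|\xi_2|^\alpha-|\xi_1|^\alpha)
+\frac{|\eta_1|^2}{\xi_1^2}-\frac{|\eta_2|^2}{\xi_2^2}
\gtrsim N^2+\frac{|\eta_1|^2}{K^2}.
\]
The claim follows from the mean value theorem.

(c) By (a) we may assume $|\xi_3|\ge1$. If $k\gg|\sigma_3|N^{-\alpha}$, then
$|r|\sim k^2N^\alpha$ and $d\lesssim\ell N^{-\alpha/2}$. For the other values of
$k$ we use $d\lesssim(k\ell)^{1/2}$. Thus $\int Md\;d\xi_1$ obeys the stated
bound, which settles the case $\eta\in\R^2$.

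In the remaining cases $\alpha=2$ and $\beta=1$. If $\ell\gtrsim N$, the
additional term $KM$ is $O(KM\ell/N)$. So let $K\le\ell\ll N\lesssim M$.

Suppose that exactly one coordinate of $\eta$ is discrete; compare \cite{TT} for
this case. Intersect the annulus with $Q$ and with a quadrant centred at
$\eta_*$, and cut this set by lines parallel to the continuous direction. The
length of the section is $O(h^{1/2})$. As a function of the position of the line,
it has boundedly many intervals of monotonicity. Its sum over the integers
therefore exceeds its integral by $O(h^{1/2})$. The additional term is now
$K(K\ell)^{1/2}\le K\ell\lesssim KM\ell/N$.

Finally, suppose that $\eta\in\Z^2$. Since $\D\neq\T^3$, we have $\K_1=\R$. The
condition $\Lambda_2\le\ell\ll N$ forces $p_2\ll N$, so (b) gives
$c(\ell)\lesssim M\ell\sum_{n\in\Z}(N^2+n^2/K^2)^{-1}\lesssim KM\ell/N$.
\end{proof}

\begin{lemma}\label{l:schur}
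Let $A_1,A_2\ge1$, with $\Lambda_1\lesssim A_1$ and $\Lambda_2\lesssim A_2$ on
$\cR$. Suppose that $A_2\ge N^\beta$, or that $A_1\ge K^\beta$ and $M\gtrsim N$.
Then
\[
\int_{\cR\times\R}\frac{d\zeta_1\,d\tau_1}{W_1^+W_2^+W_3^-}
\lesssim T^{1/2}KMN^{\beta-2}A_1A_2 .
\]
With $W_1^-$ in place of $W_1^+$, the bound holds with an extra factor
$(MN^2)^\eps$.
\end{lemma}

\begin{proof}
Decompose into the shells $A_j/T+|\sigma_j|\sim L_j$, $j=1,2$. By \eqref{e:shell}
and \eqref{e:meas}, the integral is
\[
\lesssim A_1A_2\sum_{L_1,L_2}\gamma_{L_1}\gamma_{L_2}\frac{c(\ell)}{\ell W_3^-},
\qquad\text{where }\ell\ge\frac{\max(A_1,A_2)}T .
\]
Put $z=\lambda_3N^{-\alpha}$. Then $1/W_3^-\le T$ and
$1/W_3^-\le N^{\beta-\alpha}[z]^\eps/z$. Lemma~\ref{l:count}(c) yields
\[
\frac{c(\ell)}{\ell W_3^-}\lesssim TKMN^{-\alpha/2}
+T^{1/2}MN^{\beta-\alpha}\,\frac{[z]^\eps\min(K,z)^{3/2}}z
\lesssim T^{1/2}KMN^{\beta-2},
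\]
because the last fraction is $O(K)$ and $\alpha\ge2$. This proves the first claim.

For the second, $\gamma_{L_1}$ is replaced by $(TL_1)^\eps$. As
$c(\ell)\lesssim KM^2$, the last bound improves by the factor
$\min(1,MN^2/(TL_1))$. The sum over $L_1$ is then $O((MN^2)^\eps)$.
\end{proof}

\section{Bilinear estimates}\label{s:bil}

\begin{proposition}\label{p:bil}
For every admissible $m$,
\[
\|\partial_x(u^2)\|_{\cN^m}\lesssim T^{1/4}\|u\|_{X^s}\|u\|_{X^m},\qquad
\|\partial_x(uv)\|_{\cN^0}\lesssim T^{1/4}\|u\|_{X^s}\|v\|_{X^0}.
\]
\end{proposition}

\subsection{Trilinear estimates}
For $\mu\ge0$ let $\cT(\mu)=\int_\Gamma\mu\,|\hat u_1\hat u_2\hat u_3|$. The next
lemma will also give the energy estimates.

\begin{lemma}\label{l:tri}
We have
\begin{align}
\cT\Big(\frac{K^{1-s}}{\min(p_1,p_2)}\Big)
&\lesssim T^{1/4}\|u_1\|_+\|u_2\|_+\|u_3\|_-,\label{e:T1}\\
\cT\Big(\frac{N^{1-s}}{p_2}\Big)
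&\lesssim T^{1/4}\|u_1\|_-\|u_2\|_+\|u_3\|_+,\label{e:T2}\\
\cT\Big(\frac{NK^{-s}}{p_1\Lambda_3}1_{p_2\sim p_3}\Big)
&\lesssim T^{1/4}\|u_1\|_+\|u_2\|_+\|u_3\|_-.\label{e:T3}
\end{align}
\end{lemma}

\begin{proof}
Let $W_1,W_2,W_3$ be the weights of the three norms. By the Cauchy--Schwarz
inequality it suffices to show, uniformly in $(\zeta_3,\tau_3)$, that
\begin{equation}\label{e:CS}
\int\frac{\mu^2}{W_1W_2W_3}\,d\zeta_1\,d\tau_1\lesssim T^{1/2}.
\end{equation}
We split this integral according to $K$ and to the size $P$ of $p_1$ or $p_2$.

\emph{Proof of \eqref{e:T1} and \eqref{e:T2}.} Since $K\le N$, the multiplier in
\eqref{e:T1} is at most $\mu_a+\mu_b$, where
\[
\mu_a=N^{1-\beta}K^{\beta-s}/p_1,\qquad\mu_b=K^{1-s}/p_2 .
\]
For $\mu_a$ let $p_1\sim P$, and apply Lemma~\ref{l:schur} with $M\sim KP$,
$A_1=A(K,P)$ and $A_2=N^\beta$. The contribution to \eqref{e:CS} is
\[
\lesssim T^{1/2}K^{-2\delta}P^{-1}A(K,P).
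\]
For $\mu_b$ let $p_2\sim P$, and take $M\sim NP$, $A_1=K^\beta$ and $A_2=A(N,P)$.
The contribution is
\[
\lesssim T^{1/2}K^{3+\beta-2s}N^{\beta-1}P^{-1}A(N,P)
\le T^{1/2}K^{-2\delta}P^{-1}A(N,P).
\]
Both are summable by \eqref{e:sumP}. For \eqref{e:T2} the last bound acquires the
factor $(K/N)^{2s-2}(N^3P)^\eps$. Its sum over $P$ is
$\lesssim T^{1/2}K^{-2\delta}(K/N)^\delta N^{4\eps}\le T^{1/2}K^{-\delta}$.

\emph{Proof of \eqref{e:T3}.} Here $\Lambda_2\sim\Lambda_3$. If $K\gtrsim N$ or
$p_3\gtrsim N$, then $\mu\lesssim\mu_a$. If $p_1\sim P\gtrsim N$, we apply
Lemma~\ref{l:schur} with $M\sim KP$, $A_1=K^\beta$ and $A_2=\Lambda_3$. This gives
$T^{1/2}K^{-2\delta}N^\beta/P$, which is summable.

There remains the nonresonant region $K,p_1,p_2,p_3\ll N$. By \eqref{e:res},
$|\Omega|\sim kN^\alpha$ there, where $k=|\xi_1|$. Let $p_1\sim P$. From
$\Lambda_1\lesssim K^\beta$, $\theta_1\gtrsim T\lambda_1K^{-\alpha}$ and
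$\alpha\eps\le\delta$ we get
\[
\frac{\mu^2}{W_1^+W_2^+W_3^-}\lesssim K^{-\delta}H,\qquad
H=\frac{N^2}{K^2P^2}\,
\frac{(\theta_2\theta_3)^\eps}{(T\lambda_1)^\eps\lambda_1\lambda_2\lambda_3}.
\]
Up to constants, $H$ and the region are symmetric in the indices $2$ and $3$. In
\eqref{e:CS} we may therefore fix the one with the larger $\lambda_j$, and assume
$\lambda_2\le\lambda_3$. It suffices to prove
$\int H\,d\zeta_1d\tau_1\lesssim T^{1/2}P^{-\eps}$. By \eqref{e:meas} and
$\theta_2\le T\lambda_2$, the shells $\lambda_j\sim L_j\gtrsim1/T$, $j=1,2$,
contribute
\begin{equation}\label{e:H}
\lesssim\frac{N^2}{K^2P^2}\,\frac{\theta_3^\eps}{\lambda_3}
\Big(\frac{L_2}{L_1}\Big)^\eps\frac{c(\ell)}\ell .
\end{equation}

\textbf{(i)} $k<P^{-1/2}$. Then $\K_1=\R$, $K=1$ and
$|\eta_1|\lesssim P^{1/2}$. Lemma~\ref{l:count}(b) gives
$c(\ell)/\ell\lesssim PN^{-2}$. The sum of \eqref{e:H} over $L_1$ and
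$L_2\lesssim\lambda_3$ is
$\lesssim P^{-1}(T\lambda_3)^{2\eps}/\lambda_3\le TP^{-1}$.

From now on $k\ge P^{-1/2}$, hence $k\gtrsim KP^{-1/2}$. One of
$\lambda_1,\lambda_3$ is $\gtrsim|\Omega|$.

\textbf{(ii)} $\lambda_3\gtrsim kN^\alpha$. Using
$\theta_3\le[\lambda_3N^{-\alpha}]$, and Lemma~\ref{l:count}(a) with $M\sim KP$,
we have
\[
\theta_3^\eps/\lambda_3\lesssim N^{-2}K^{\eps-1}P^{(1+\eps)/2},\qquad
c(\ell)/\ell\lesssim K^{5/2}P\ell^{-1/2}.
\]
The sum of \eqref{e:H} is
$\lesssim T^{1/2}K^{\eps-1/2}P^{(\eps-1)/2}\le T^{1/2}P^{-\eps}$.

\textbf{(iii)} $\lambda_1\gtrsim kN^\alpha$. Then
$\lambda_1\gtrsim kN^2\gtrsim P$, and we integrate $H$ directly. The integral of
$(\theta_2\theta_3)^\eps/(\lambda_2\lambda_3)$ in $\sigma_2$, over
$\lambda_2\le\lambda_3$, is $\lesssim(T\lambda_3)^{2\eps}/\lambda_3\le T$. Since
$kP\ge1$, the variable $\eta_1$ ranges over a set of measure $O(k^2P^2)$. The
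result is
\[
\lesssim\frac{N^2}{K^2P^2}\,\frac T{(TP)^\eps}
\int_{k\le2K}\frac{k^2P^2}{kN^2}\,d\xi_1\lesssim T^{1/2}P^{-\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:bil}}
Since $W^+\lambda^{-2}=(\Lambda^2W^-)^{-1}$, we pair the product with
$m|\zeta|\Lambda^{-1}\Phi$, where $\|\Phi\|_-\le1$. We label the three frequencies
so that they lie in $\Gamma$, and we absorb the weights of $X^s$ and $X^m$ into
the two factors. In the estimate for $u^2$ the weight $m$ is put on a factor with
index $2$ or $3$.

If $\Phi$ has a high frequency, give it the index $3$. The multiplier is then
$\lesssim|\zeta_3|/(K^sp_1p_2\Lambda_3)$. If $|\zeta_2|\le2|\zeta_1|$, then
$|\zeta_3|\lesssim Kp_1$ and \eqref{e:T1} applies. Otherwise
$|\zeta_3|\sim|\zeta_2|\lesssim Np_2$ and $p_2\sim p_3$, so \eqref{e:T3} applies.

If $\Phi$ has the index $1$, label the others so that $p_2\le p_3$. As
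$m_1\le m_2$, the multiplier is
$\lesssim|\zeta_1|/(N^sp_2p_3)\lesssim N^{1-s}/p_2$, and \eqref{e:T2}
applies.\qed

\section{Energy estimates}\label{s:energy}

Let $\Pi_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n,\ |\eta|\le n\}$.

\begin{proposition}\label{p:energy}
Let $t_0\in I$, let $m$ be admissible, and let $u,v\in C(I;E^s)\cap X^s(I)$ be
real.
\begin{enumerate}
\item[(a)] If $u=\Pi_nu$ and $\cL u=\Pi_n\partial_x(u^2)$, then
\[
\|u\|_{L^\infty_IE^m}^2\le\|u(t_0)\|_{E^m}^2
+CT^{1/4}\|u\|_{X^s(I)}\|u\|_{X^m(I)}^2 .
\]
\item[(b)] If $\cL v=\partial_x(uv)$, then
\[
\|v\|_{L^\infty_IE^0}^2\le\|v(t_0)\|_{E^0}^2
+CT^{1/4}\|u\|_{X^s(I)}\|v\|_{X^0(I)}^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q(\zeta)=\xi m^2p^2$, which is odd. On $\Gamma$ put
$B=p_1p_2p_3/\min_jp_j$. We claim that
\begin{equation}\label{e:q}
|q_j|\lesssim m_j^2NB\quad(j=1,2,3),\qquad|q_2+q_3|\lesssim m_2^2KB .
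\end{equation}
The first bound follows from $|q_j|=m_j^2p_j|\zeta_j|$ and the triangle inequality
for $|\zeta_j|$. For the second, let $p_2\le p_3$. On the segment from $\zeta_2$
to $-\zeta_3=\zeta_2+\zeta_1$ we have $|\xi|\sim|\xi_2|$ and $p\lesssim p_3$.
Hence $|\partial_\xi q|\lesssim m_2^2p_3^2$ and
$|\nabla_\eta q|\lesssim m_2^2p_3$ there. It follows that
\[
|q_2+q_3|\lesssim m_2^2|\xi_1|p_3(p_3+p_1).
\]
The triangle inequality gives $p_3\le p_1+2p_2$, and the claim follows.

With $v=u$ in case (a), and $m=1$ in case (b), the increment
$\|v(t)\|_{E^m}^2-\|v(t_0)\|_{E^m}^2$ is a constant multiple of
\begin{equation}\label{e:incr}
\int_{t_0}^t\int_{\zeta+\zeta'+\zeta''=0}
q(\zeta)\,\hat v(\zeta)\hat v(\zeta')\hat u(\zeta'').
\end{equation}
In case (b) this is justified at the end of the proof. We symmetrize in the copies
of $v$, label the frequencies as in $\Gamma$ with $p_2\le p_3$, and absorb the
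weights into the factors.

In case (a) the symbol is a multiple of $q_1+(q_2+q_3)$. For $q_1$ we use the
weights $(m_1,m_2,N^s)$, and for $q_2+q_3$ the weights $(K^s,m_2,m_3)$. In case
(b) the symbol is a multiple of $q_2+q_3$ if $u$ has the index $1$. Otherwise $u$
carries the weight $N^s$, and we use the first bound in \eqref{e:q}.

Since $N^{1-s}\le K^{1-s}$, the multiplier is
$\lesssim K^{1-s}/\min(p_1,p_2)$ in every case. We attach the indicator of the
time interval to the factor with index $3$ and take the Fourier transform in time.
The estimates follow from \eqref{e:T1} and Lemma~\ref{l:cut}.

It remains to justify \eqref{e:incr} in case (b). For $\Pi_nv$ in place of $v$ the
identity holds with $\Pi_n$ on the first factor only. The first bound in
\eqref{e:q} and the argument just given show that the unsymmetrized form is
bounded on $X^s\times X^s\times X^s$. So inserting $\Pi_n$ on the second factor
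causes an error that tends to zero as $n\to\infty$. We apply the symmetrized
estimate to $\Pi_nv$ and pass to the limit.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\|\phi\|_{E^s}\le R$, $T=c(1+R)^{-4}$ with $c$ small, and $I=[-T,T]$.

\emph{A priori estimates.} The problem $\cL u^n=\Pi_n\partial_x((u^n)^2)$,
$u^n(0)=\Pi_n\phi$, is an ordinary differential equation in $\Pi_nL^2$. It
conserves the $L^2$ norm, so its solution is global. Put
\[
Z_m=\|u^n\|_{L^\infty_IE^m}+\|u^n\|_{X^m(I)},\qquad\kappa=T^{1/4}Z_s .
\]
For fixed $n$, the quantity $Z_m$ is finite and continuous in $\phi$. This follows
from Lemma~\ref{l:lin} and the bound $\|F\|_{\cN^m}\lesssim\|F\|_{L^2_tE^m}$.
Lemma~\ref{l:lin} and Propositions~\ref{p:bil} and \ref{p:energy}(a) give
\[
Z_m\lesssim\|\phi\|_{E^m}+(\kappa^{1/2}+\kappa)Z_m .
\]
Take $m=\jb\xi^s$ and deform the data along $a\phi$, $0\le a\le1$. By continuity
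in $a$ we get $Z_s\lesssim R$, so $\kappa$ is small. Therefore, for every
admissible $m$ and uniformly in $n$,
\begin{equation}\label{e:apriori}
Z_m\lesssim\|\phi\|_{E^m}.
\end{equation}

\emph{Existence.} For each $j$ the functions $\Pi_ju^n$ are uniformly Lipschitz
from $I$ to $L^2$. Hence a subsequence of $u^n(t)$ converges weakly in $L^2$, for
every $t\in I$, to a limit $u(t)$. The sequence is bounded in
$E^s\subset H^1\subset L^4$. By Rellich's theorem,
$u^n(t)^2\rightharpoonup u(t)^2$ in $L^2$. So $u$ solves \eqref{KP}, and it
satisfies \eqref{e:apriori} by weak lower semicontinuity.

Every compact subset of $E^s$ is bounded in $E^m$ for some admissible $m$ such
that $m/\jb\xi^s$ increases to infinity sufficiently slowly. So
\eqref{e:apriori} implies
\begin{equation}\label{e:tail}
\|1_{|\xi|>j}\,u\|_{L^\infty_IE^s}\to0\quad(j\to\infty),\qquad
\text{uniformly for $\phi$ in compact sets.}
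\end{equation}
The part of $u$ with $|\xi|\le j$ is continuous in time because $u\in X^s(I)$.
Thus $u\in C(I;E^s)$.

\emph{Differences and uniqueness.} Let $u_1,u_2\in C(I;E^s)\cap X^s(I)$ be
solutions. Then $v=u_1-u_2$ solves $\cL v=\partial_x((u_1+u_2)v)$. If
$T^{1/4}\|u_1+u_2\|_{X^s(I)}$ is small, Lemma~\ref{l:lin} and
Propositions~\ref{p:bil} and \ref{p:energy}(b) give
\begin{equation}\label{e:lip}
\|v\|_{L^\infty_IE^0}+\|v\|_{X^0(I)}\lesssim\|v(t_0)\|_{E^0},\qquad t_0\in I .
\end{equation}
The solutions constructed above satisfy this smallness condition.

For arbitrary solutions in the class, note that $\partial_x(u_i^2)\in\cN^s$ by
Proposition~\ref{p:bil}. The weight $W^+\lambda^{-2}=\theta^\eps/(\Lambda\lambda)$
decreases when $T$ decreases. Let $T'\le T$ and $I'=I\cap[t_0-T',t_0+T']$. By
Lemma~\ref{l:lin}, the norms $\|u_i\|_{X^s(I')}$ formed with the parameter $T'$
are bounded uniformly in $T'$ and $t_0$. So \eqref{e:lip} holds on $I'$ for small
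$T'$, and uniqueness follows.

\emph{Continuity of the solution map.} Let $\phi_n\to\phi$ in $E^s$, within the
ball of radius $R$. By \eqref{e:lip} the solutions converge in $C(I;E^0)$. By
\eqref{e:tail} they converge in $C(I;E^s)$.\qed

\appendix

\section{Ill-posedness issues on the torus}\label{s:torus}

We prove Theorem~\ref{t:torus} by expanding the solution in powers of the data, in
the manner of \cite{BT}. Fix a large integer $K$. Let $\cC$ be a set of $J$
lattice points as in the definition of $J(R)$. We let $J\to\infty$. Since
$J\lesssim R^{1/2}$, this forces $R\to\infty$. Implicit constants do not depend on
$K$, $J$ or $R$.

\emph{The frequencies.} After an integer translation, the centre $c$ of the circle
satisfies $|c|\le1$. Let $c+Re$ be the midpoint of the arc. For $\eta_1\in\cC$,
\[
\eta_1-c=(R+O(1))e+O(R^{1/2})e^\perp,\qquad|\eta_1-c|^2=R^2+O(1).
\]
Choose the integer $N$ so that $\rho=\sqrt3K(N+K)$ equals $R+h$ with
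$0\le h<\sqrt3K$. Then $R\sim KN$. Let $\cA$ be the set of lattice points in the
rectangle with centre $\frac NK(c-he)$ and sides $4$ along $e$ and $4R^{1/2}$
along $e^\perp$. We have $|\cA|\sim|\cC+\cA|\sim R^{1/2}$.

For $\eta_1\in\cC$ and $\eta_2\in\cA$,
\[
\eta_1-\tfrac KN\eta_2=(\eta_1-c)+he
+\tfrac KN\big(O(1)e+O(R^{1/2})e^\perp\big),
\]
and the squared length of this vector is $\rho^2+O(K^2)$. With
$\zeta_1=(K,\eta_1)$ and $\zeta_2=(N,\eta_2)$, formula \eqref{e:res} gives
\begin{equation}\label{e:near}
\omega(\zeta_1)+\omega(\zeta_2)-\omega(\zeta_1+\zeta_2)
=\frac N{K(N+K)}\Big(\big|\eta_1-\tfrac KN\eta_2\big|^2-\rho^2\Big)=O(K).
\end{equation}
Moreover, $p(\zeta_1)\sim N$, $p(\zeta_2)\sim1$ and $p(\zeta_1+\zeta_2)\sim K$.

\emph{The data.} Let $\phi=f+g$, where
\[
f=2a\sum_{\eta\in\cC}\cos(Kx+\eta\cdot y),\qquad
g=2b\sum_{\eta\in\cA}\cos(Nx+\eta\cdot y),
\]
with $a=K^{-s-1/2}N^{-1}J^{-1/2}$ and $b=K^{-1/2}N^{-s}|\cA|^{-1/2}$. Then
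$\|\phi\|_{E^s}\sim K^{-1/2}$. Let $\|\cdot\|_q$ be the $\ell^q$ norm of the
Fourier coefficients. For large $R$ we have $\|g\|_1\le\|f\|_1=2aJ$. With a small
absolute constant $\kappa$, put
\[
t=\frac\kappa{NaJ}=\kappa K^{s+1/2}J^{-1/2},
\]
which tends to zero as $J\to\infty$.

\emph{The solution.} Duhamel's formula yields a series
$u=\sum_{n\ge1}U_n(\phi,\dots,\phi)$ with $n$-linear terms $U_n$. If all arguments
have $|\xi|\le N$, then $U_n$ has $|\xi|\le nN$. By induction and Young's
inequality, for $q=1,2$ and any $i$,
\[
\|U_n(\phi_1,\dots,\phi_n)(t)\|_q
\le a_n(Nt)^{n-1}\|\phi_i\|_q\prod_{j\ne i}\|\phi_j\|_1 .
\]
Here $a_1=1$ and $a_n=2\sum_{j<n}a_ja_{n-j}$, so $a_n\le8^{n-1}$. We have
$8Nt\|\phi\|_1\le32\kappa$, and the frequencies of $U_n$ are $O(nR)$. Hence the
series converges on $[0,t]$ to a smooth solution $u$.

If $u+v\in C([0,t];E^s)$ is another solution with the same data, then
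$v\in C([0,t];H^1)$ and $\frac d{dt}\|v\|_{L^2}^2=2\int v^2\partial_xu$. So $v=0$
by Gronwall's lemma.

\emph{The lower bound.} Let $\Pi$ project onto the frequencies
$\{N+K\}\times(\cC+\cA)$. Then $\Pi U_1=0$. By \eqref{e:near} and $Kt\to0$, the
phases in $\Pi U_2(\phi,\phi)$ do not oscillate on $[0,t]$. The Cauchy--Schwarz
inequality gives
\[
\|\Pi U_2(\phi,\phi)(t)\|_2\gtrsim Ntab\,\|1_{\cC}*1_{\cA}\|_{\ell^2}
\ge Ntab\,\frac{J|\cA|}{|\cC+\cA|^{1/2}}\sim\kappa\|g\|_2 .
\]
For $n\ge3$, multilinearity gives
\[
\|U_n(\phi,\dots,\phi)-U_n(f,\dots,f)\|_2\le n(32\kappa)^{n-1}\|g\|_2 ,
\]
and these terms sum to $O(\kappa^2\|g\|_2)$. The term $\Pi U_n(f,\dots,f)$
vanishes unless $n>N/K$. So the remaining terms sum to $O(2^{-N/K})$, which is
$o(\|g\|_2)$ as $R\to\infty$.

Thus $\|\Pi u(t)\|_2\gtrsim\kappa\|g\|_2$ for small $\kappa$ and large $J$, and
\[
\|u(t)\|_{E^s}\gtrsim KN^s\kappa\|g\|_2\sim\kappa K^{1/2}.
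\]
Now let $K\to\infty$, choosing $J$ sufficiently large for each $K$.\qed

\end{document}
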